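\documentclass[a4paper,fleqn]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title{An almost linear bound for the equivalence of iterated morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $g$ and $h$ be morphisms on an alphabet of $n$ letters, and let $w$ be a word. Salomaa's $2n$-conjecture from 1978
asserts that the sequences $(g^i(w))$ and $(h^i(w))$ coincide as soon as their first $2n$ terms do. We prove that
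$O(n\log\log n)$ terms are always enough. To our knowledge, this is the first general bound which depends only on the
size of the alphabet. It is optimal up to the factor $\log\log n$. We obtain the conjectured bound $2n$ itself unless
the incidence matrices of $g$ and $h$ differ, on some common invariant subspace, by a nontrivial map of finite order.

We further show that two such sequences which agree ultimately must agree from index $2n-1$ on. It follows that the
D0L sequence equivalence problem and the D0L ultimate equivalence problem can be solved in polynomial time, with the
alphabet as a part of the input.

\medskip
\noindent{\footnotesize\emph{Keywords}: iterated morphism, D0L system, $2n$-conjecture, word equation, Fox derivative}
\end{abstract}

\section{Introduction}
In their work on the square root map \cite{PW}, Jarkko Peltomäki and Markus Whiteland find infinite families of
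solutions to the word equation $X_1^2\cdots X_m^2=(X_1\cdots X_m)^2$. These families are generated by recurrences.
One is built from the standard words, which obey $s_k=s_{k-1}^{a_k}s_{k-2}$. Another consists of words obeying
$\gamma_{k+2}=\gamma_k^3\gamma_{k+1}^2$, which come from iterating the morphism $S\mapsto LSS$, $L\mapsto SSS$. The
recurrences allow identities to be proved for a whole family by induction from a few initial cases. The same equation
also shows that initial cases can mislead: the identity $(01)^k0^k(10)^k=(01010)^k$ is true for $k=0,1,2$ and false
for $k=3$.

How many initial cases are needed when the words are produced by iterating an arbitrary morphism? The classical form
of this question is the \emph{D0L sequence equivalence problem}: given morphisms $g$ and $h$ on $n$ letters and a word
$w$, decide if $g^i(w)=h^i(w)$ for all $i\geq0$. Culik and Fri\v{s} \cite{CF} proved that the problem is decidable.
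Ehrenfeucht and Rozenberg gave another proof \cite{ER1} and a very large explicit bound for the number of terms to be
compared \cite{ER2}. Salomaa \cite{Sal} conjectured that $2n$ terms suffice; this is known as the
\emph{$2n$-conjecture}. For even $n$ there are different sequences which share their first $3n/2$ terms; see \cite{RS}.

Karhumäki \cite{Kar} proved the conjecture for $n=2$. Honkala found bounds depending only on $n$ for restricted
classes of morphisms, for instance those of polynomial growth \cite{Hon1,Hon2}. The general bounds of Honkala
\cite{Hon3} and Ruohonen \cite{Ruo} are far smaller than that of \cite{ER2}, but they still depend on the lengths of
the images of the letters. Ruohonen deduced that the problem is solvable in polynomial time over each fixed alphabet.
We are not aware of an earlier bound in terms of $n$ alone for any $n\geq3$, nor of a polynomial-time algorithm for
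variable alphabets.

Our main result, Theorem~\ref{thm:main}, is that it is enough to compare the first
\begin{align*}
  N(n)=2n+\lambda(n-1)
\end{align*}
terms. Here $\lambda(m)$ is the number of prime factors in Minkowski's bound for the order of a finite subgroup of
$\GL_m(\Q)$. We have $N(n)\leq n\log\log n+O(n)$ and, for example, $N(3)=10$, $N(4)=13$, and $N(5)=20$. The morphisms
are arbitrary: they may be erasing or noninjective, and their incidence matrices may be singular. The term
$\lambda(n-1)$ is needed only when the two incidence matrices have a common invariant subspace on which they are
invertible and differ by a nontrivial map of finite order. For all other pairs we obtain exactly $2n$. We have not
been able to remove this exceptional case, so the $2n$-conjecture is not settled in full.

We also consider sequences which agree from some point on. Culik \cite{Cul} showed that this property is decidable.
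We prove that such sequences already agree from index $2n-1$ on. Together with Plandowski's algorithm for comparing
compressed words \cite{Pla}, our bounds put both equivalence problems in polynomial time.

The idea is to imitate an induction along a recurrence such as the one of the standard words. Most D0L sequences
satisfy no recurrence of that kind. However, after words are encoded as vectors of polynomials, every D0L sequence
eventually satisfies a \emph{linear} recurrence of order at most $n$, whose coefficients are moved along by the
incidence matrix. A second morphism follows the sequence precisely as long as its incidence matrix moves these
coefficients in the same way. This turns the problem into one about finite sets of points in $\Q^n$.

The encoding is not new. It is the abelianized derivative of Fox \cite{Fox} or, equivalently, the representation of
Magnus \cite{Mag}. Ruohonen \cite{Ruo} has applied polynomial representations of this type to D0L systems, and Saarela
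\cite{Saa} and Holub and \v{Z}emli\v{c}ka \cite{HZ} have applied them to word equations. Comparing two images of a
minimal linear relation is a standard device in difference algebra.

Section~\ref{sec:prelim} collects the algebraic tools, and Section~\ref{sec:recurrence} constructs the recurrence.
The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:ultimate} treats ultimate equivalence, and
Section~\ref{sec:algorithm} gives the algorithms. The scope of the method and the remaining questions are discussed in
Sections \ref{sec:remarks} and~\ref{sec:open}.

\section{Notation and Preliminary Results}\label{sec:prelim}
Throughout, $A$ is an alphabet of $n\geq1$ letters, $A^*$ is the set of finite words over $A$, and $\varepsilon$ is
the empty word. The \emph{Parikh vector} $[u]\in\Q^n$ of a word $u$ lists the number of occurrences of each letter in
$u$. A \emph{morphism} is a map $h\colon A^*\to A^*$ such that $h(uv)=h(u)h(v)$. Its \emph{incidence map} is the
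linear map $H\colon\Q^n\to\Q^n$ satisfying $H[u]=[h(u)]$ for all words $u$. The incidence maps of $g$ and $h$ are
always denoted by $G$ and $H$. A \emph{D0L sequence} is a sequence of the form $(h^i(w))_{i\geq0}$.

\subsection{Polynomials with Rational Exponents}
For an additive subgroup $\Lambda$ of $\Q^n$, let $\Q[\Lambda]$ be the ring of finite sums
$\sum_{v\in\Lambda}c_vz^v$ with rational coefficients, where $z^vz^{v'}=z^{v+v'}$. We set $R=\Q[\Q^n]$. If $\Lambda$
is finitely generated, then $\Q[\Lambda]$ is a ring of Laurent polynomials and hence a unique factorization domain.
Any finitely many elements of $R$ lie in such a subring. Therefore $R$ is an integral domain whose units are the
elements $cz^v$ with $c\neq0$. Rank, span, linear independence, and proportionality of vectors over $R$ are understood
over the field of fractions.

A linear map $L$ from a subspace $U$ of $\Q^n$ to $\Q^n$ induces a ring homomorphism $\Q[U]\to R$, $z^v\mapsto z^{Lv}$.
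We denote it by $L$ as well and apply it to tuples and matrices entry by entry. It is injective if the linear map is
injective. Otherwise it sends some nonzero polynomials to zero, and this possibility will require care.

The \emph{support} of a polynomial is the set of exponents having a nonzero coefficient. The support of a tuple
$q=(q_0,\ldots,q_r)$ over $R$ is the union of the supports of its entries. We write $E(q)$ for the subspace of $\Q^n$
spanned by the support and $P(q)$ for the convex hull of the support in $\R^n$, the \emph{Newton polytope}. The Newton
polytope of a product of two nonzero polynomials is the Minkowski sum of their Newton polytopes. Applying this
classical fact to each entry gives
\begin{align}\label{eq:newton}
  P(fq)=P(f)+P(q)
\end{align}
for a nonzero $f\in R$ and a nonzero tuple $q$. We write $q\sim q'$ if $q'=cq$ for a nonzero rational number $c$.

\begin{definition}
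A tuple $q=(q_0,\ldots,q_r)$ over $R$ with $q_0\neq0$ is \emph{reduced} if
\begin{enumerate}[(a)]
  \item every tuple over $R$ proportional to $q$ equals $fq$ for some $f\in R$, and
  \item the elements of the support of $q_0$ sum to zero.
\end{enumerate}
\end{definition}

Condition (b) implies that $0\in P(q)$, so $\dim P(q)=\dim E(q)$ for a reduced tuple.

\begin{lemma}\label{lem:reduced}
Reduced tuples have the following properties.
\begin{enumerate}[(i)]
  \item Let $V$ be a subspace of $\Q^n$. Every tuple over $\Q[V]$ whose first entry is nonzero is proportional to a
        reduced tuple over $\Q[V]$.
  \item If $q$ is reduced and the linear map $L$ is injective on $E(q)$, then $L(q)$ is reduced and $E(L(q))=LE(q)$.
  \item If $q$ and $q'$ are reduced and proportional, then $q\sim q'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q$ be a tuple with $q_0\neq0$, and let $\Lambda$ be a finitely generated group containing its support. We claim
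that (a) holds if and only if the entries of $q$ have greatest common divisor $1$ in $\Q[\Lambda]$.

Suppose that (a) holds and that $f$ is a common divisor. Applying (a) to $q/f$ gives $1/f\in R$. Hence $f=cz^v$, which
is a unit of $\Q[\Lambda]$. Conversely, suppose that the greatest common divisor is $1$, and let $p$ be a tuple over
$R$ proportional to $q$. The ring $R$ is a free $\Q[\Lambda]$-module with basis $(z^v)$, where $v$ runs over
representatives of the cosets of $\Lambda$. Write $p=\sum_v z^vp^v$ with tuples $p^v$ over $\Q[\Lambda]$. The
equations $q_0p_j=q_jp_0$ hold for each $p^v$ separately, so each $p^v$ is proportional to $q$. By unique
factorization, $p^v=f_vq$ with $f_v\in\Q[\Lambda]$. Thus $p=(\sum_v z^vf_v)q$, and the claim follows.

For (i), choose $\Lambda\subseteq V$ and divide the tuple by the greatest common divisor of its entries. Then
multiply it by $z^{-v}$, where $v\in V$ is the average of the support of the new first entry. This last step preserves
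(a) and achieves (b).

For (ii), let $\Lambda$ be generated by the support of $q$. Then $L$ maps $\Q[\Lambda]$ isomorphically onto
$\Q[L\Lambda]$, so (a) is preserved by the claim. Moreover, $L$ maps the support of each $q_j$ bijectively onto the
support of $L(q_j)$. This gives (b) and the formula for $E(L(q))$.

For (iii), condition (a) for both tuples shows that $q'=fq$ with a unit $f=cz^v$. Condition (b) for both tuples forces
$v=0$.
\end{proof}

The next lemma lets us work with linear maps which are not known in advance to be injective.

\begin{lemma}\label{lem:rigid}
Let $q$ and $q'$ be reduced tuples with $\dim E(q)=\dim E(q')$, and let $L\colon\Q^n\to\Q^n$ be linear. If $L(q)$ is
nonzero and proportional to $q'$, then $L(q)\sim q'$ and $LE(q)=E(q')$.
\end{lemma}
\begin{proof}
We have $L(q)=fq'$ for some nonzero $f\in R$. By \eqref{eq:newton},
\begin{align*}
  P(f)+P(q')=P(L(q))\subseteq LP(q).
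\end{align*}
Comparing dimensions gives $\dim E(q')\leq\dim LE(q)$. Since $\dim E(q')=\dim E(q)$, the map $L$ is injective on
$E(q)$. Both conclusions now follow from parts (ii) and (iii) of Lemma~\ref{lem:reduced}.
\end{proof}

\subsection{Words as Vectors of Polynomials}
Let $(e_a)_{a\in A}$ be the standard basis of $R^n$, whose elements we regard as rows. For a word $u=a_1\cdots a_k$
with $a_i\in A$, set
\begin{align*}
  D(u)=\sum_{i=1}^k z^{[a_1\cdots a_{i-1}]}\,e_{a_i}.
\end{align*}
For a morphism $h$, let $J_h$ be the $n\times n$ matrix whose row $a$ is $D(h(a))$. The formula in the following lemma
is the chain rule of Fox \cite{Fox}.

\begin{lemma}\label{lem:fox}
The map $D$ is injective, and $D(h(u))=H(D(u))\,J_h$ for every morphism $h$ and every word $u$.
\end{lemma}
\begin{proof}
Let $u=a_1\cdots a_k$. For $1\leq i\leq k$, exactly one term of $D(u)$ has an exponent with coordinate sum $i-1$, and
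this term determines $a_i$. There are no other terms, so $D$ is injective. From the identity
$D(vv')=D(v)+z^{[v]}D(v')$ we obtain
\begin{align*}
  D(h(u))=\sum_{i=1}^k z^{H[a_1\cdots a_{i-1}]}\,D(h(a_i))=H(D(u))\,J_h,
\end{align*}
as claimed.
\end{proof}

\subsection{Finite Groups of Rational Matrices}
We use the following theorem of Minkowski \cite{Min}.

\begin{proposition}\label{prp:minkowski}
The order of a finite subgroup of $\GL_m(\Q)$ divides $\prod_p p^{\mu(m,p)}$, where $p$ runs over the primes and
\begin{align*}
  \mu(m,p)=\sum_{j\geq0}\left\lfloor\frac{m}{p^j(p-1)}\right\rfloor.
\end{align*}
\end{proposition}

We define
\begin{align*}
  \lambda(m)=\sum_p\mu(m,p)\qquad\text{and}\qquad N(n)=2n+\lambda(n-1).
\end{align*}
The function $\lambda$ is nondecreasing, and its values at $m=0,1,2,3,4$ are $0,1,4,5,10$. Mertens' estimate for the
sum of the reciprocals of the primes gives
\begin{align*}
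  \lambda(m)\leq m\sum_{p\leq m+1}\frac{p}{(p-1)^2}=m\log\log m+O(m).
\end{align*}
Passing to a proper subgroup removes at least one prime factor from the order. Hence a chain of finite subgroups of
$\GL_m(\Q)$ contains at most $\lambda(m)$ strict inclusions.

\section{A Linear Recurrence for D0L Sequences}\label{sec:recurrence}
We first look at the Fibonacci words $w_i=h^i(0)$, where $h(0)=01$ and $h(1)=0$. They satisfy $w_{i+2}=w_{i+1}w_i$.
Consequently, a morphism $g$ with $g(w_0)=w_1$ and $g(w_1)=w_2$ satisfies $g(w_i)=w_{i+1}$ for all $i$. In terms of
the map $D$, the recurrence reads
\begin{align*}
  H^i\bigl(z^{[w_1]}\bigr)\,D(w_i)+D(w_{i+1})-D(w_{i+2})=0.
\end{align*}
In general the terms of a D0L sequence are not products of earlier terms, as the sequence $(01^i)$ shows. We prove in
this section that the second form of the recurrence is nevertheless always available.

Fix a morphism $h$. By Fitting's lemma, $\Q^n=\ker H^n\oplus V$ where
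\begin{align*}
  V=H^n\Q^n,
\end{align*}
and $H$ restricts to a bijection of $V$. Set $s=n-\dim V$. The map $H$ is nilpotent on the $s$-dimensional space
$\ker H^n$, so $H^s$ vanishes there.

\begin{theorem}\label{thm:recurrence}
Let $w_i=h^i(w)$, and suppose that all words $w_i$ are nonempty. There exist integers $t\geq0$ and $r\geq1$ with
$t+r\leq n+s$ and a reduced tuple $q=(q_0,\ldots,q_r)$ over $\Q[V]$ with $q_0,q_r\neq0$ such that for all $i\geq0$
\begin{align}\label{eq:recurrence}
  \sum_{j=0}^r H^i(q_j)\,D(w_{t+i+j})=0
\end{align}
and the vectors $D(w_{t+i}),\ldots,D(w_{t+i+r-1})$ are linearly independent.
\end{theorem}

A singular map $H$ might annihilate the coefficients of a linear relation. To avoid this, we find the relation after
projecting all exponents to $V$, and then we lift it back.

\begin{proof}
Let $\pi$ be the projection onto $V$ along $\ker H^n$. Then $\pi H=H\pi$ and $H^s\pi=H^s$. Put $x_i=D(w_i)$ and
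$y_i=\pi(x_i)$. Lemma~\ref{lem:fox}, applied to $h$ and to $h^s$, gives
\begin{align}
  y_{i+1}&=H(y_i)\,\pi(J_h),\label{eq:step}\\
  x_{i+s}&=H^s(y_i)\,J_{h^s}.\label{eq:lift}
\end{align}
No vector $y_i$ is zero, because the sum of all its coefficients is the length of $w_i$.

Let $d$ be the least integer such that $y_0,\ldots,y_d$ are linearly dependent. Clearly $d\leq n$. These vectors have
entries in $\Q[V]$, so there is a relation
\begin{align*}
  \sum_{j=0}^r p_j\,y_{e+j}=0,\qquad e+r=d,
\end{align*}
with $e\geq0$, $p_j\in\Q[V]$, and $p_0,p_r\neq0$. As $y_d\neq0$, we have $r\geq1$. By Lemma~\ref{lem:reduced}~(i), we
may assume that $p=(p_0,\ldots,p_r)$ is reduced.

Apply $H$ to the relation and multiply it on the right by $\pi(J_h)$. Repeating this and using \eqref{eq:step}, we get
\begin{align}\label{eq:projected}
  \sum_{j=0}^r H^i(p_j)\,y_{e+i+j}=0\qquad\text{for all }i\geq0.
\end{align}
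The first and last coefficients in \eqref{eq:projected} are nonzero because $H$ is injective on $V$. Hence the span of
$y_{e+i},\ldots,y_{e+i+r-1}$ does not depend on $i$. For $i=0$ its dimension is $r$ by the minimality of $d$. Thus for
every $k\geq e$, the matrix with rows $y_k,\ldots,y_{k+r-1}$ has a nonzero minor of order $r$. This minor is the image
under $\pi$ of the corresponding minor of $x_k,\ldots,x_{k+r-1}$. So the latter vectors are linearly independent too.

Finally, apply $H^s$ to \eqref{eq:projected} and multiply on the right by $J_{h^s}$. By \eqref{eq:lift}, the result is
\eqref{eq:recurrence} with $t=e+s$ and $q=H^s(p)$. The tuple $q$ is reduced by Lemma~\ref{lem:reduced}~(ii), its first
and last entries are nonzero, and $t+r=d+s\leq n+s$.
\end{proof}

We record three consequences. First, all tuples $H^i(q)$ are reduced, and the spaces $E(H^i(q))=H^iE(q)$ have equal
dimension. Second, the vectors $D(w_{t+i}),\ldots,D(w_{t+i+r})$ have rank $r$, so every linear relation between them
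is proportional to $H^i(q)$. Third, $V$ contains the nonzero vector $[w_n]$, so $s\leq n-1$ and
\begin{align}\label{eq:start}
  t+r\leq 2n-1.
\end{align}

\section{The Bound for Sequence Equivalence}\label{sec:main}
Before stating the main theorem, we single out the pairs of morphisms for which we do not reach the bound $2n$.

\begin{definition}
A pair of morphisms $(g,h)$ is \emph{exceptional} if there is a subspace $U$ of $\Q^n$ such that $GU=HU=U$ and the map
$(H|_U)^{-1}G|_U$ has finite order greater than $1$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $g$ and $h$ be morphisms on an alphabet of $n$ letters, and let $w$ be a word.
\begin{enumerate}[(i)]
  \item If $g^i(w)=h^i(w)$ for $0\leq i<N(n)$, then $g^i(w)=h^i(w)$ for all $i\geq0$.
  \item If $(g,h)$ is not exceptional, then (i) holds with $2n$ in place of $N(n)$.
\end{enumerate}
\end{theorem}

Let $w_i=h^i(w)$. We call an index $k$ \emph{good} if $g(w_k)=w_{k+1}$. The first $m$ terms of the two sequences agree
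if and only if the indices $0,\ldots,m-2$ are good.

Assume for now that all words $w_i$ are nonempty. Take $t$, $r$, and $q$ from Theorem~\ref{thm:recurrence}, and write
\begin{align*}
  q^{(i)}=H^i(q)\qquad\text{and}\qquad E_i=E(q^{(i)})=H^iE(q).
\end{align*}
The key step is the following proposition. It says that after $r$ consecutive good indices, the next index depends on
$g$ only through its incidence map.

\begin{proposition}\label{prp:key}
Let $i\geq0$, and suppose that the indices $t+i,\ldots,t+i+r-1$ are good. Then $t+i+r$ is good if and only if
$G(q^{(i)})\sim q^{(i+1)}$. When these conditions hold, $GE_i=E_{i+1}$.
\end{proposition}
\begin{proof}
Apply $G$ to \eqref{eq:recurrence} and multiply on the right by $J_g$. Lemma~\ref{lem:fox} yields
\begin{align}\label{eq:image}
  \sum_{j=0}^r G(q_j^{(i)})\,D(g(w_{t+i+j}))=0.
\end{align}

Suppose that $G(q^{(i)})\sim q^{(i+1)}$. Then the coefficients in \eqref{eq:image} may be replaced by those of
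$q^{(i+1)}$. Subtract the recurrence \eqref{eq:recurrence} for $i+1$. The terms with $j<r$ cancel, which leaves
\begin{align*}
  q_r^{(i+1)}\bigl(D(g(w_{t+i+r}))-D(w_{t+i+r+1})\bigr)=0.
\end{align*}
Since $q_r^{(i+1)}\neq0$ and $D$ is injective, the index $t+i+r$ is good.

Conversely, suppose that $t+i+r$ is good. Now \eqref{eq:image} is a linear relation between the vectors
$D(w_{t+i+1}),\ldots,D(w_{t+i+r+1})$, so $G(q^{(i)})$ is proportional to $q^{(i+1)}$. By Lemma~\ref{lem:rigid}, both
remaining assertions follow once we show that $G(q^{(i)})\neq0$.

Let $X$ be the matrix with rows $D(w_{t+i}),\ldots,D(w_{t+i+r})$. The matrix $G(X)J_g$ has rows
$D(w_{t+i+1}),\ldots,D(w_{t+i+r+1})$, so its rank is $r$. Hence $G(X)$ has rank at least $r$, and we can select $r$
columns of $X$ forming an $(r+1)\times r$ matrix $Y$ such that $G(Y)$ has rank $r$. Let
$\Delta=(\Delta_0,\ldots,\Delta_r)$, where $(-1)^j\Delta_j$ is the determinant of $Y$ with row $j$ deleted. Then
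$\Delta Y=0$ and $G(\Delta)\neq0$. In particular, $Y$ has rank $r$. Since also $q^{(i)}Y=0$, the tuples $\Delta$ and
$q^{(i)}$ are proportional. As $q^{(i)}$ is reduced, $\Delta=fq^{(i)}$ for some $f\in R$. Therefore
\begin{align*}
  G(f)\,G(q^{(i)})=G(\Delta)\neq0,
\end{align*}
and so $G(q^{(i)})\neq0$.
\end{proof}

It remains to see how many of the conditions $G(q^{(i)})\sim q^{(i+1)}$ imply all of them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both parts of the theorem, the indices $0,\ldots,2n-2$ are good. If some $w_i$ is empty, then $[w]\in\ker H^n$, so
$w_k=\varepsilon$ for all $k\geq n$. All these indices $k$ are good, and we are done because $n-1\leq 2n-2$. We may
thus assume that all words $w_i$ are nonempty.

Let $W$ be the subspace of $\Q^n$ spanned by the vectors $[w_i]$ with $i\geq n$. It is a nonzero subspace of $V$, and
$HW=W$. Since the indices $0,\ldots,n-1$ are good, $G$ and $H$ agree on $[w_0],\ldots,[w_{n-1}]$. By the
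Cayley--Hamilton theorem, these vectors span all the vectors $[w_i]$. Hence $G$ and $H$ agree on $W$.

\medskip\noindent\textbf{Step 1. A chain of subspaces.}
For $k\geq0$, set
\begin{align*}
  U_k=W+E_0+\cdots+E_{k-1}\subseteq V.
\end{align*}
We have $U_{k+1}=U_1+HU_k$, so this increasing chain is constant from the first $k$ with $U_k=U_{k+1}$ on. Denote this
$k$ by $k_0$, and set $U=U_{k_0}$. Then $U$ contains every $E_i$, and $HU=U$. Since $U_0=W\neq0$, we have
$k_0\leq\dim V-1=n-s-1$. Together with $t+r\leq n+s$, this gives
\begin{align}\label{eq:count}
  t+r+k_0-1\leq 2n-2.
\end{align}
For the rest of the proof, $H^{-1}$ denotes the inverse of $H|_U$.

\medskip\noindent\textbf{Step 2. A chain of groups.}
Let $\Gamma_k$ be the group of those $L\in\GL(U)$ which fix $W$ pointwise and satisfy
\begin{align*}
  L(q^{(i)})\sim q^{(i)}\qquad\text{for }0\leq i<k.
\end{align*}
We have $\Gamma_{k+1}=\Gamma_1\cap H\Gamma_kH^{-1}$, so this decreasing chain is constant from the first $k$ with
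$\Gamma_k=\Gamma_{k+1}$ on.

An element of $\Gamma_{k_0}$ permutes the support of each of the tuples $q^{(0)},\ldots,q^{(k_0-1)}$. These finite
sets and $W$ together span $U$, so the element is determined by the permutations. Thus $\Gamma_{k_0}$ is finite. An
element of $\Gamma_{k_0}$ which acts trivially on $U/W$ is unipotent and has finite order, so it is the identity.
Hence $\Gamma_{k_0}$ embeds in $\GL(U/W)$, where $\dim U/W\leq n-1$. Put $k_1=k_0+\lambda(n-1)$. By
Proposition~\ref{prp:minkowski},
\begin{align}\label{eq:stable}
  \Gamma_{k_1}=\bigcap_{k\geq0}\Gamma_k.
\end{align}

\medskip\noindent\textbf{Step 3. The map $H^{-1}G$.}
By \eqref{eq:count}, all indices up to $t+r+k_0-1$ are good. Proposition~\ref{prp:key} shows that
$G(q^{(i)})\sim H(q^{(i)})$ and $GE_i=HE_i$ for $0\leq i<k_0$. As $G$ and $H$ agree on $W$, it follows that $GU=HU=U$
and that
\begin{align*}
  M=H^{-1}G|_U
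\end{align*}
belongs to $\Gamma_{k_0}$. In particular, $M$ has finite order.

We claim that $M\in\Gamma_k$ for all $k$. If $(g,h)$ is not exceptional, then $M$ is the identity, and the claim is
clear. Under the hypothesis of (i), all indices up to $2n-2+\lambda(n-1)$ are good. By \eqref{eq:count}, these include
all indices up to $t+r+k_1-1$. Proposition~\ref{prp:key} then gives $M\in\Gamma_{k_1}$, and the claim follows from
\eqref{eq:stable}.

Consequently $G(q^{(i)})=H(M(q^{(i)}))\sim q^{(i+1)}$ for all $i\geq0$. The indices below $t+r$ are good by
\eqref{eq:start}. Induction on $i$, using Proposition~\ref{prp:key}, now shows that every index is good.
\end{proof}

The condition in part (ii) is often easy to check.

\begin{corollary}\label{cor:2n}
The $2n$-conjecture is true for $g$ and $h$ in each of the following cases:
\begin{enumerate}[(i)]
  \item $G=H$;
  \item $H$ is invertible, and no root of unity other than $1$ is an eigenvalue of $H^{-1}G$;
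  \item the matrices of $G$ and $H$ are both upper triangular for some ordering of the alphabet.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that $GU=HU=U$ and that $M=(H|_U)^{-1}G|_U$ has finite order. Then $M$ is diagonalizable over the complex
numbers, and its eigenvalues are roots of unity. In cases (i) and (ii), they all equal $1$. In case (iii), intersect
the standard flag of $\Q^n$ with $U$. This triangularizes $G|_U$ and $H|_U$ simultaneously, with diagonal entries taken
from the diagonals of $G$ and $H$. These entries are nonnegative, and they are nonzero because both restrictions are
invertible. So the eigenvalues of $M$ are positive, and again they equal $1$. In each case $M$ is the identity, so
$(g,h)$ is not exceptional.
\end{proof}

As an illustration, take the well-known binary example (see \cite{RS})
\begin{align*}
  g\colon 0\mapsto011,\ 1\mapsto00110,\qquad h\colon 0\mapsto0110011,\ 1\mapsto0,\qquad w=01.
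\end{align*}
The morphisms agree on $01$ and $10$, and $w_1=01\cdot10\cdot01\cdot10$, so the indices $0$ and $1$ are good. The word
$w_2$ begins with $w_100$. Since $g(00)$ and $h(00)$ differ in their fifth letter, the index $2$ is not good. Thus
exactly the first three terms of the sequences agree before a difference appears. Here $H^{-1}G$ has trace $2$ and
determinant $1$, so Corollary~\ref{cor:2n}~(ii) applies, and its bound $2n=4$ is attained.

\section{Ultimate Equivalence}\label{sec:ultimate}
Two sequences are \emph{ultimately equivalent} if they agree at all sufficiently large indices. Their initial words
may now be different. Because $q_0\neq0$, the recurrence \eqref{eq:recurrence} can also be run backwards, and this
leads to the following theorem.

\begin{theorem}\label{thm:ultimate}
Let $g$ and $h$ be morphisms on an alphabet of $n$ letters. If the sequences $(g^i(u))$ and $(h^i(v))$ are ultimately
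equivalent, then $g^i(u)=h^i(v)$ for all $i\geq2n-1$.
\end{theorem}
\begin{proof}
Write $u_i=g^i(u)$ and $v_i=h^i(v)$. If one of these words is empty, then both sequences are eventually empty. In that
case $u_i=v_i=\varepsilon$ for $i\geq n$. So assume that all the words are nonempty.

Apply Theorem~\ref{thm:recurrence} to each sequence. A recurrence may be started one index later by applying the
incidence map to its tuple. By \eqref{eq:start}, we can therefore start both recurrences at $t=2n-1$. We obtain reduced
tuples $p$ over $\Q[G^n\Q^n]$ and $q$ over $\Q[H^n\Q^n]$ such that
\begin{align}\label{eq:two}
  \sum_j G^i(p_j)\,D(u_{t+i+j})=0\qquad\text{and}\qquad\sum_j H^i(q_j)\,D(v_{t+i+j})=0
\end{align}
for all $i\geq0$. Choose $k\geq0$ so that $u_{t+i}=v_{t+i}$ for $i\geq k$. The two recurrences have the same order,
namely the rank of the vectors $D(v_{t+i})$ with $i\geq k$. For such $i$, the reduced tuples $G^i(p)$ and $H^i(q)$ are
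thus proportional. By Lemma~\ref{lem:reduced}~(iii),
\begin{align}\label{eq:tail}
  G^i(p)\sim H^i(q)\qquad\text{for }i\geq k.
\end{align}
Our aim is to extend \eqref{eq:tail} to all $i\geq0$. Set
\begin{align*}
  U=\sum_{i\geq k}H^iE(q)=\sum_{i\geq k}G^iE(p).
\end{align*}
This is an $H$-invariant subspace of $H^n\Q^n$, and $H$ is injective on $H^n\Q^n$. Hence $HU=U$, and the inclusion
$H^kE(q)\subseteq U=H^kU$ gives $E(q)\subseteq U$. In the same way, $GU=U$ and $E(p)\subseteq U$. From now on we
regard $G$ and $H$ as elements of $\GL(U)$.

Let $\Gamma$ be the group of all $L\in\GL(U)$ such that $L(H^i(q))\sim H^i(q)$ for every $i\geq k$. Finitely many of
the supports of these tuples span $U$, and each element of $\Gamma$ permutes each of these supports. So $\Gamma$ is
finite. By definition $H^{-1}\Gamma H\subseteq\Gamma$, and finiteness turns this inclusion into an equality.

By \eqref{eq:tail}, the map $M=H^{-1}G$ belongs to $\Gamma$. Hence so does $H^kMH^{-k}$. Applying the latter map to
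$H^{k+i}(q)$, we see that $M(H^i(q))\sim H^i(q)$, that is,
\begin{align*}
  G(H^i(q))\sim H^{i+1}(q)\qquad\text{for all }i\geq0.
\end{align*}
Thus $G^i(q)\sim H^i(q)$ for all $i\geq0$. Taking $i=k$ and using \eqref{eq:tail} gives $G^k(q)\sim G^k(p)$, so
$q\sim p$. This proves \eqref{eq:tail} for all $i\geq0$.

The two recurrences in \eqref{eq:two} are therefore the same up to nonzero constant factors. Their first coefficients
are nonzero, so each term from index $t$ on is determined by the terms following it. Downward induction from $i=k$
gives $D(u_{t+i})=D(v_{t+i})$ for all $i\geq0$, and $D$ is injective.
\end{proof}

\begin{corollary}\label{cor:window}
If two D0L sequences over $n$ letters agree at $N(n)$ consecutive indices, the first of which is $k$, then they agree
at every index $i\geq\min\{k,2n-1\}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with the common term of index $k$ as the initial word, and then apply
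Theorem~\ref{thm:ultimate}.
\end{proof}

\section{Polynomial-Time Algorithms}\label{sec:algorithm}
The words which must be compared can be exponentially long, but they have short descriptions. A \emph{straight-line
program} is an acyclic context-free grammar with exactly one rule for each nonterminal, so it generates a single word.
The following result is due to Plandowski \cite{Pla}.

\begin{proposition}\label{prp:slp}
It can be decided in polynomial time whether two straight-line programs generate the same word.
\end{proposition}

\begin{theorem}\label{thm:polynomial}
Given an alphabet $A$, morphisms $g,h\colon A^*\to A^*$, and words $u,v\in A^*$, it can be decided in deterministic
polynomial time whether the sequences $(g^i(u))$ and $(h^i(v))$ are equal, and whether they are ultimately equivalent.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, the sequences are equal if and only if they agree for $0\leq i<N(n)$. By
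Theorem~\ref{thm:ultimate} and Corollary~\ref{cor:window}, they are ultimately equivalent if and only if they agree
for $2n-1\leq i<2n-1+N(n)$. Only indices of size $O(n\log\log n)$ are involved.

To generate $h^i(v)$, use nonterminals $X_{a,j}$ for $a\in A$ and $0\leq j\leq i$. Take the rules $X_{a,0}\to a$ and
$X_{a,j}\to X_{b_1,j-1}\cdots X_{b_m,j-1}$ for $j\geq1$, where $h(a)=b_1\cdots b_m$. Then $X_{a,j}$ generates
$h^j(a)$, and one more rule gives $h^i(v)$. Nonterminals generating the empty word are easily removed. The resulting
program has polynomial size, and the same construction works for $g^i(u)$. Each comparison is then done by
Proposition~\ref{prp:slp}.
\end{proof}

\section{Remarks on Generalizations}\label{sec:remarks}
Since our bound does not depend on the morphisms, it applies equally to their powers $g^p$ and $h^p$. Hence two D0L
sequences which agree on an arithmetic progression of $N(n)$ indices agree on its whole infinite continuation.

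It would be desirable to extend the results to morphic images of D0L sequences, known as HD0L sequences. The identity
$X_1^k\cdots X_m^k=(X_1\cdots X_m)^k$ behind the example in the introduction is of this type, as both sides are HD0L
sequences in $k$. Our proof does not cover this setting. In Proposition~\ref{prp:key} the images $g(w_k)$ are again
terms of the original sequence, so their vectors have the same rank $r$. Under an arbitrary morphism the rank can
drop. The relation between the images is then no longer unique, and we cannot compare coefficients.

\section{Open Problems}\label{sec:open}
The only gap between Theorem~\ref{thm:main} and the $2n$-conjecture is the possibility that the map $M$ in its proof
is a nontrivial symmetry of the tuples $q^{(i)}$. We know of no example where this happens.

\begin{question}
Suppose that the first $2n$ terms of the two sequences agree. Must the map $M$ in the proof of Theorem~\ref{thm:main}
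be the identity?
\end{question}

A positive answer would complete the proof of the conjecture. Even then, the optimal bound would only be known to lie
between roughly $3n/2$ and $2n$. For morphic images, we do not know the answer to the more basic question.

\begin{question}
Is there a bound, depending only on the sizes of the alphabets, for the number of initial terms which determine whether
two HD0L sequences are equal?
\end{question}

\end{document}
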